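# An Exact Existence Condition for Graphical Economies with Resale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, Frongillo, Gorokhovsky, and Srinivasan (AFGS) add resale to graphical exchange economies. Their existence theorem requires every agent either to resell or to own every good, and requires a strongly connected supply graph. We replace their structural assumptions by a condition, checkable in polynomial time, that is necessary and sufficient for a pattern of links, ownership, and demand to guarantee an equilibrium. With one further condition, still implied by those of AFGS, equilibria exist at every prescribed price level. The same proof covers commodity bound resale when brokers want every good. We also show that recognizing the patterns that guarantee every price level is coNP-hard. Finally, for linear utilities, an exact equilibrium can be computed in strongly polynomial time, whereas approximating one at a prescribed price level is PPAD-hard with only two goods.

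## 1 Introduction

The existence theorem of Arrow and Debreu (AD) [2] concerns a single market open to everyone. Kakade, Kearns, and Ortiz (KKO) [13] place the agents on a graph, give each her own prices, and restrict trade to neighbors. AFGS [1] then allow agents to buy in order to resell, so that goods can cross the network and intermediaries can earn rent.

Resale is meant to accommodate sparse endowments, but the existence theorem of AFGS does so only in part. An agent who cannot resell must own every good, and the endowed agents must be strongly connected by supply. Limits on the quantity resold are not covered. AFGS leave the first and last of these restrictions as open issues. They also ask when the running time of their algorithm, which is linear in a possibly exponential price, is polynomial.

In this paper, we determine exactly which networks guarantee a resale equilibrium. The condition says that money an agent may be forced to spend must have a route back to her (§3). It is sufficient for all utilities and resale rules satisfying standard regularity assumptions. Whenever it fails, some economy with the same pattern has no equilibrium. This is our main result, Theorem 2 in §4. No weaker condition on the data used by AFGS can suffice.

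Credit is measured in money, so its force depends on the price level. We therefore also study equilibria at a prescribed level. One additional condition, again implied by those of AFGS, gives existence at every level and extends to commodity bound resale (Theorem 1). An efficiently checkable exact condition for this stronger guarantee is impossible unless P = NP (Theorem 3).

The price level also governs computation (§5). With linear utilities, some exact equilibrium can be found in strongly polynomial time (Theorem 4). At a prescribed level, even constant accuracy is PPAD-hard (Theorem 5). We discuss consequences and open questions in §6.

### 1.1 Related Work

The closest work is [1]. We take from it the model, the propagation of positive prices along trade paths, and the observation that ample credit makes resale frictionless. Quasi-equilibria are due to Debreu [6], and the tagging of goods by seller to KKO [13].

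Classical sufficient conditions for sparse endowments include the irreducibility of McKenzie [15] and the strong connectivity of Maxfield [14]. Exact conditions in terms of cycles are known in centralized markets for linear [9], Cobb–Douglas [8], and CES [5] utilities. Our necessity proof uses the same principle as those results: payments form a circulation. Our sufficiency proof must do more than solve each strong component separately, because different components may trade in equilibrium.

Our algorithm is a reduction to that of Garg and Végh [11]. Equilibria with production are hard to compute in general [10], but resale is a very restricted form of production. We reduce from the threshold games of Papadimitriou and Peng [16], using the hardness theorem of Deligkas et al. [7]. Controlling prices through large traders is an idea found in Chen et al. [4].

## 2 Setting and Background

There are $\ell$ divisible goods and $m$ agents, who are the vertices of an undirected graph $G$. We write $i\sim j$ for adjacency, and $i\simeq j$ for adjacency or equality. Agent $i$ has an endowment $e^i\in\mathbb R^\ell_+$ and a utility $u_i:\mathbb R^\ell_+\to\mathbb R$. She is *endowed* if $e^i\ne0$, and we assume that some agent is endowed. A *market* is a pair $(j,k)$ of an agent and a good, with price $p^j_k\ge0$. It is a *lot* if $e^j_k>0$.

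### 2.1 Resale Equilibrium

Agent $i$ buys bundles $x^{ij}\ge0$ for consumption from $j\simeq i$, and bundles $y^{ij}\ge0$ for resale from $j\sim i$. Her resale plan $y^i$ lies in a set $\mathcal Y_i(p)$. She is a *broker* if her resale bound $b_i$ is positive, and otherwise $\mathcal Y_i(p)=\{0\}$.

The *margin* on the purchase $y^{ij}_k$ is $p^i_k-p^j_k$. Her *outlay* is $\sum_jp^j\cdot y^{ij}$ and her *profit* is $\sum_j(p^i-p^j)\cdot y^{ij}$. Her *wealth* $\beta_i$ is $p^i\cdot e^i$ plus her profit.

**Definition 1** ([1]). A triple $(p,x,y)$ is a *resale equilibrium* if the following hold for every agent $i$.

1. *Local clearing:* $\sum_jx^{ji}+\sum_jy^{ji}=e^i+\sum_jy^{ij}$.
2. *Optimal arbitrage:* $y^i$ maximizes profit over $\mathcal Y_i(p)$.
3. *Individual rationality:* $x^i$ maximizes $u_i(\sum_jx^{ij})$ subject to $\sum_jp^j\cdot x^{ij}\le\beta_i$.

*Credit bound* resale limits the outlay to $b_i$. *Commodity bound* resale limits the total quantity to $b_i$. *Unlimited* resale imposes no constraint. We use the following assumptions, where (R), (F), and (F′) concern brokers.

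- **(U)** Each $u_i$ is continuous, nondecreasing, and strictly increasing in some good. If $u_i(v')>u_i(v)$, then $u_i(\alpha v'+(1-\alpha)v)>u_i(v)$ for $0<\alpha\le1$. In particular, $u_i$ is quasi-concave.
- **(R)** Each $\mathcal Y_i(p)$ is nonempty, convex, and downward closed in the nonnegative orthant. As a correspondence in $p\ge0$, it is lower hemicontinuous and has a closed graph.
- **(F)** If $0=p^j_k<p^i_k$ for some $j\sim i$, then broker $i$ has no optimal resale plan.
- **(F′)** In the situation of (F), either $i$ has no optimal plan, or she can earn a positive profit and $u_i$ is strictly increasing in $k$.

Assumption (F) is Assumption 2(ii) of [1], and (F′) is weaker. All three rules above satisfy (R), and the credit bound and unlimited rules satisfy (F). Monotonicity in (U), and downward closure and continuity in (R), are not listed in [1], whose proof invokes free disposal and fixed production sets. We include these regularity conditions whenever we compare results.

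### 2.2 Reach and the Price Level

A *cluster* is a connected component of the subgraph induced by the brokers. An agent *touches* a cluster if she belongs to it or is adjacent to it. Agent $i$ *reaches* agent $s$, and each lot of $s$, if $i\simeq s$ or both touch a common cluster. This is the trade path relation of [1].

A market $(j,k)$ is *live* if it is a lot, or if $j$ is a broker who reaches an owner of $k$. Other markets are *dead*. The *price level* is the sum of the prices in live markets.

Definition 1 does not fix the level. Under credit bound resale, scaling all prices and credit lines by a common factor preserves equilibria. Lowering the level thus has the same effect as extending more credit.

### 2.3 The AFGS Conditions

For connected $G$, the existence theorem of [1] has the following structural hypotheses. Here $i$ *wants* $k$ if $u_i$ is strictly increasing in $k$.

- Every good has an owner, and every non-broker owns every good.
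- Every agent reaches an owner of each good she wants.
- For each good, each unendowed agent lies on a trade path from an owner of it to an endowed agent who wants it.
- The supply graph, which is the reverse of the spending graph defined below, is strongly connected on the endowed agents.

## 3 Following the Money

Consider the path $1-2-3-4$ with two goods and no brokers.

| Agent | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Owns and wants | both goods | good 1 | good 2 | both goods |

Agents 2 and 3 may also have a satiable taste for each other's good. Neither owns both goods, and the supply graph has no edge between $\{1,2\}$ and $\{3,4\}$, so the theorem of [1] does not apply.

Nevertheless, we will see that an equilibrium always exists. If prices on one side are very high, the other side stops buying there, so an intermediate price ratio can balance payments.

Now delete agent 4. If agent 3 insists on a little of good 1, she must pay agent 2, and nothing obliges that money to return. Equilibria can then fail to exist.

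### 3.1 The Return Conditions

A *pattern* specifies $G$, the brokers, the lots, and sets $\emptyset\ne K_i\subseteq L_i\subseteq[\ell]$ for each agent. We say that $i$ *wants* the goods in $K_i$ and *cares about* those in $L_i$. An economy has the pattern if it has this graph, these brokers, and these lots, and each $u_i$ is strictly increasing in the goods of $K_i$ and independent of goods outside $L_i$. Taking $L_i=[\ell]$ gives exactly the data used in §2.3.

A pattern is *proper* if every endowed agent has a lot whose good she cares about, or whose good is wanted by someone who reaches her. This holds automatically when $L_i=[\ell]$ for all $i$.

The *spending graph* has the endowed agents as vertices, with an arc $i\to s$ when $i$ reaches $s$ and wants a good that $s$ owns. We write $s\Rightarrow i$ if it has a directed path, possibly of length zero, from $s$ to $i$. A lot $(s,k)$ is *backed* if some endowed agent $a$ reaches $s$, wants $k$, and satisfies $s\Rightarrow a$.

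**Definition 2.** A pattern satisfies the *return conditions* if the following hold for every agent $i$ and every $k\in L_i$.

- **(A)** If $i$ is endowed, she reaches an owner $s$ of $k$ with $s\Rightarrow i$.
- **(B)** For every lot $(s,k)$ that $i$ reaches, either the lot is backed, or $i$ is endowed and $s\Rightarrow i$.

When credit binds, brokers collect rent, and this money must also return. For prescribed price levels we therefore add a third condition.

- **(C)** The endowed agents touching any one cluster lie in a single strong component of the spending graph. If an unendowed agent touching the cluster cares about $k$, then one of these endowed agents owns $k$ and one of them wants $k$.

All three conditions can be checked in polynomial time by graph search.

### 3.2 Revisiting the Example and the AFGS Conditions

In the four-agent example, every lot is backed by its owner, and each agent reaches both goods within her own strong component. Hence (A) and (B) hold, and (C) is vacuous. Without agent 4, condition (A) fails for agent 3 and good 1.

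The hypotheses in §2.3 imply (A), (B), and (C) with $L_i=[\ell]$. To see that each agent reaches each good $k$, follow a path from her until it first meets an owner of $k$. Its interior vertices lack $k$, so they are brokers. Strong connectivity now gives (A), (B) for endowed agents, and the first part of (C).

An unendowed agent is a broker. By the third hypothesis, each good is owned by an agent touching her cluster and wanted by an endowed agent touching it. This gives the rest of (B) and (C). Disconnected graphs are handled componentwise, discarding absent goods as in [1].

## 4 Existence of Equilibria

The proof in [1] shows that every quasi-equilibrium is an equilibrium. Without strong connectivity, all prices in a component may vanish, so we proceed in three steps. We impose a floor on the prices of each component (§4.1). We show that a sufficiently low floor does not prevent clearing (§4.2). We then deduce existence and prove its converse (§4.3). Full proofs are in Appendix A.

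### 4.1 Quasi-Equilibria and Price Floors

In §4.1 and §4.2, assume (U), (R), (F′), and (A)–(C), and fix a level $W>0$.

A *bloc* is a strong component of the spending graph together with the clusters that its members touch. By (C), the blocs partition the agents who are endowed or are brokers. Moreover, a broker shares her bloc with every neighbor who is endowed or is a broker. By (A) and (C), each bloc member $i$ has, for every $k\in L_i$, a live market $(j,k)$ with $j\simeq i$.

Let $P_\eta$ be the set of price vectors of level $W$ in which every dead market has price $W$ and the live prices of each bloc sum to at least $\eta$. Put $D=1+\sum_{i,k}e^i_k$. A *response* to $p\in P_0$ is a pair $(x,y)$ with the following properties.

- Each broker maximizes profit over the feasible plans that use only live markets and have all coordinates at most $D$.
- Each bloc member $i$ buys only goods in $L_i$, at most $D$ units of each, only in her cheapest live markets for them, and within her wealth. If her wealth is positive, she maximizes utility subject to these restrictions.
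- Agents outside the blocs buy nothing.

The *excess demand* in a live market is
$$z^j_k=\sum_i\big(x^{ij}_k+y^{ij}_k\big)-e^j_k-\sum_iy^{ji}_k .$$
A *quasi-equilibrium* is a price vector in $P_0$ together with a response for which $z\le0$.

**Lemma 1.** *The response correspondence has a closed graph. For $0<\eta\le W/m$, there are $p\in P_\eta$ and a response to $p$ such that $p$ maximizes $p'\cdot z$ over $p'\in P_\eta$.*

### 4.2 Propagation Within and Between Blocs

The first step adapts the propagation argument of [1].

**Lemma 2.** *Take a quasi-equilibrium, and let $U$ be the union of the blocs that have a positive live price.*

1. *After resale cycles are cancelled, all brokers satisfy optimal arbitrage and all agents with positive wealth are individually rational.*
2. *If an agent with positive wealth wants $k$, then $p^s_k>0$ for every $s$ she reaches.*
3. *Every endowed agent in $U$ has positive wealth, no spending arc leaves $U$, and every backed lot in $U$ has a positive price.*

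The second step replaces strong connectivity. As the floor tends to zero, some blocs may become arbitrarily cheap. The return conditions ensure that their members then buy nothing from the expensive blocs. The expensive blocs therefore cannot have excess demand, although Lemma 1 places the largest excess demand in them.

**Lemma 3.** *There is a quasi-equilibrium in which every bloc has a positive live price.*

### 4.3 General Existence and Its Converse

Lemmas 2 and 3 give positive wealth to every endowed agent. Conditions (B) and (C) prevent the other agents from getting anything they care about for free. This yields our first theorem.

**Theorem 1.** *An economy satisfying (U), (R), (F′), and (A)–(C) has a resale equilibrium at every price level $W>0$.*

To remove (C), define the *reach economy*. It has the same endowments and utilities, no brokers, and an edge between any two agents who reach each other.

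**Lemma 4.** *Assume (U), (R), and (F). Every equilibrium of the reach economy yields a resale equilibrium of the original economy at every sufficiently small positive price level.*

For the converse, fix a pattern and an agent $i$. Let $\mathcal E_i$ be the economy in which every lot has one unit, $u_a(v)=\sum_{k\in K_a}v_k$ for $a\ne i$, and
$$u_i(v)=\sum_{k\in K_i}\sqrt{v_k}+\sum_{k\in L_i\setminus K_i}\sqrt{\min\{v_k,m+1\}}.$$
These utilities satisfy (U), and each is strictly increasing in exactly the wanted goods.

**Lemma 5.** *If $\mathcal E_i$, with resale rules satisfying (R), has a resale equilibrium in which no broker faces a positive margin, then (A) and (B) hold for $i$.*

Combining these results gives the characterization.

**Theorem 2.** *For a proper pattern, the following are equivalent.*

1. *The return conditions (A) and (B) hold.*
2. *Every economy with this pattern that satisfies (U), (R), and (F) has a resale equilibrium.*
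3. *Every economy with this pattern that satisfies (U) and has credit bound resale has a resale equilibrium at every sufficiently small positive price level.*

It is natural to ask for a similarly simple exact condition at every level. Unless P = NP there is none, because whether a broker can be made to earn rent depends on the induced paths through her.

**Theorem 3.** *Given a pattern satisfying (A) and (B), it is coNP-hard to decide whether every economy with this pattern, satisfying (U) and having credit bound resale, has a resale equilibrium at every positive price level.*

## 5 Computing Equilibria

In this section, utilities are linear and resale is credit bound, as in the running examples of [1]. We take $K_i=L_i$ to be the support of $u_i$. Full proofs are in Appendix B.

### 5.1 Preliminaries and Guarantees

The algorithm of [1] is approximate, does not prescribe the price level, and has a running time linear in the largest price. With the same freedom to choose the level, Lemma 4 gives an exact algorithm.

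**Theorem 4.** *If (A) and (B) hold, an exact resale equilibrium can be computed in strongly polynomial time.*

Brokers earn nothing in the equilibrium so found. To make credit bind, we prescribe the level. For positive prices, let $\rho_i=\max_{j\sim i,\,k}p^i_k/p^j_k$ be the *markup* of broker $i$.

**Definition 3.** An *$\epsilon$-equilibrium at level $W$* is a triple $(p,x,y)$ with positive prices, whose level is within a factor $1+\epsilon$ of $W$, such that:

1. In each market, demand lies between supply$/(1+\epsilon)$ and supply.
2. Each agent consumes only from markets of maximum bang-per-buck, and spends between $\beta_i/(1+\epsilon)$ and $\beta_i$.
3. Each broker resells only at ratio $\rho_i$, with outlay at most $(1+\epsilon)b_i$. If $\rho_i>1+\epsilon$, her outlay is at least $b_i/(1+\epsilon)$.

For positive prices, the approximate equilibria of [1] satisfy these requirements except for the level and the lower bound on outlay. Without that lower bound, a broker may ignore an arbitrarily profitable trade. The next theorem therefore does not conflict with their algorithmic result.

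**Theorem 5.** *There is a constant $\epsilon>0$ for which finding an $\epsilon$-equilibrium at level 1 is PPAD-hard. This holds for economies satisfying (A)–(C) with two goods, utility coefficients in $\{0,1\}$, and no two brokers adjacent.*

Thus resale is hard between two tractable extremes, the linear KKO and AD economies.

### 5.2 Overview of the Reduction

Suppose that brokers with total credit $\gamma$ buy from a lot of size $\gamma+\theta$ and can sell at price 1. If another customer spends $\omega\le\theta$ on the lot, its price is $(\gamma+\omega)/(\gamma+\theta)$. If she has more to spend, the margin disappears. The brokers therefore earn
$$f_{\gamma,\theta}(\omega)=\frac{\gamma\max\{\theta-\omega,0\}}{\gamma+\omega}.$$
We route this profit to the customer of another lot. Three such stages in series implement a threshold gate, and three large traders hold the reference prices fixed.

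## 6 Discussion

### 6.1 Commodity Bound Resale

Commodity bound resale violates (F), but satisfies (F′) when brokers want every good. For such brokers, Theorem 1 gives an equilibrium under (A)–(C) for all positive capacities. This is an assumption of the kind requested in [1], and it covers their symmetric broker example and their chain of brokers. The reason is that a broker who could resell a free good would have positive wealth, and would then demand that good without bound.

### 6.2 Exactness at Every Level

In two natural cases, (C) follows from (A) and (B). The return conditions then characterize the proper patterns that guarantee credit bound equilibria at every level.

The first case is the KKO model, where there are no clusters. The second is a connected network in which everyone is a broker and $L_i=[\ell]$. Given endowed $i$ and $t$, choose $k\in K_t$. By (A), some owner $s$ of $k$ has $s\Rightarrow i$, and $t\to s$. So the spending graph is strongly connected. Every good has an owner by (A). If some agent is unendowed, (B) shows that every good is wanted by an endowed agent.

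### 6.3 Future Directions

Theorem 2 characterizes patterns, and particular economies may have equilibria even when their pattern fails the return conditions. We have not characterized commodity bound resale for arbitrary broker preferences. We also leave open membership in PPAD for Definition 3, and the complexity on trees.

## Appendix A. Proofs from §4

We use the following facts throughout. By (U), a rational agent spends all her wealth and buys each good only at the lowest price available to her. By (R), an optimal resale plan contains no purchase with negative margin.

In an equilibrium, the trade in each good decomposes into resale cycles and *flow paths*. A flow path runs from a lot through distinct brokers to a consumer who reaches that lot. Prices are nondecreasing along flow paths and constant on cycles.

### A.1 Proof of Lemma 1

Consider the map that sets the dead coordinates of a resale plan to zero and caps the others at $D$. By downward closure, the image of $\mathcal Y_i(p)$ under this map is the truncated feasible set. The truncated correspondence is therefore lower hemicontinuous. It also has a closed graph and compact convex values. By Berge's theorem, maximum profit is continuous in $p$, and the maximizers form a correspondence with a closed graph and nonempty convex values. In particular, wealth is continuous and nonnegative.

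The admissible consumption plans form a nonempty convex set, by continuity and quasi-concavity. The budget constraint and the restriction to cheapest markets are preserved under limits.

Suppose the limiting wealth is positive, and let $v$ be an affordable bundle within the caps at the limiting prices. For each $\delta\in(0,1)$, the bundle $(1-\delta)v$ is affordable at all nearby prices. So the limiting plan has utility at least $u_i((1-\delta)v)$, and hence at least $u_i(v)$. This proves that the graph is closed.

Now apply Kakutani's theorem to the correspondence that sends $(p,x,y)$ to the product of $\arg\max_{p'\in P_\eta}p'\cdot z$ and the set of responses to $p$. ∎

### A.2 Proof of Lemma 2

*Part 1.* No purchase in a response has negative margin, so margins vanish along resale cycles. Cancelling these cycles preserves feasibility, profits, and $z$. The resale flow of each good is then acyclic. Since $z\le0$, every resale quantity and the total consumption of every good are at most $D-1$.

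The caps are thus slack. By convexity, each resale plan is optimal among all feasible plans on live markets. Dead markets have price $W$, so purchases there have nonpositive margin. By downward closure, the plan is optimal in $\mathcal Y_i(p)$.

Suppose an agent with positive wealth has a better affordable bundle. We may assume that it contains only goods in $L_i$, bought in her cheapest live markets. By (U), a small step toward it increases her utility within the caps, a contradiction.

*Part 2.* Let $j$ be a broker with $p^j_k>0$, and suppose $p^{j'}_k=0$ for some $j'\sim j$. She has an optimal resale plan, so (F′) implies that her profit is positive and her utility is strictly increasing in $k$. By Part 1 she is rational, which is impossible when $k$ is free. Therefore:

$$\text{if one broker in a cluster has }p^j_k>0,\text{ then }p^s_k>0\text{ for all }s\text{ touching it.}\tag{1}$$

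A rational agent $i$ who wants $k$ must face $p^j_k>0$ for all $j\simeq i$. Part 2 now follows from (1).

*Part 3.* By (1), each bloc in $U$ contains a lot with a positive price, whose owner has positive wealth. By Part 2, if $i$ has positive wealth and $i\to s$, then $s$ has a lot with a positive price. Thus $s$ has positive wealth and belongs to $U$. Strong connectivity within each bloc gives the first two claims. An agent who backs a lot is in the same strong component as its owner, so Part 2 gives the third. ∎

### A.3 Proof of Lemma 3

For any response, resale takes place within blocs. Hence, for any union $U$ of blocs,
$$\sum_{j\in U}p^j\cdot z^j=\sum_i\sum_{j\in U}p^j\cdot x^{ij}-\sum_{i\in U}\beta_i.\tag{2}$$
This is at most zero if nobody outside $U$ buys from $U$. In particular, $p\cdot z\le0$.

Let $\eta_n\to0$, and take triples $(p_n,x_n,y_n)$ from Lemma 1, with excess demands $z_n$. Pass to a subsequence converging to $(p,x,y)$. For all $p'\in P_{\eta_n}$ we have $p'\cdot z_n\le p_n\cdot z_n\le0$. Every point of $P_0$ is a limit of such $p'$, so $z\le0$. The limit is therefore a quasi-equilibrium. Define $U$ for it as in Lemma 2. Since $W>0$, the set $U$ is nonempty.

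We claim that for large $n$ nobody outside $U$ buys from $U$. Otherwise, some fixed $i\notin U$ buys some $k\in L_i$ from some $j\in U$ for infinitely many $n$. They are adjacent members of different blocs, so neither is a broker. Thus $i$ is endowed and $(j,k)$ is a lot.

No spending arc leaves $U$, so $j\not\Rightarrow i$. By (B) the lot is backed, and by Lemma 2 its limiting price is positive.

By (A), agent $i$ reaches an owner $s$ of $k$ with $s\Rightarrow i$, and necessarily $s\notin U$. If $s\simeq i$, she can buy from $(s,k)$. Otherwise she has a neighboring broker, in her own bloc, with a live market for $k$. In either case she has a live market for $k$ outside $U$, whose price tends to zero. So $(j,k)$ is eventually not her cheapest market, which proves the claim.

Fix $n$ so large that the claim holds and each bloc in $U$ is strictly above its floor. Let $\zeta$ be the largest coordinate of $z_n$. Every live market of $U$ with positive price under $p_n$ has excess demand $\zeta$. Otherwise, moving a little of its price to a market attaining $\zeta$ would increase $p_n\cdot z_n$ within $P_{\eta_n}$.

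The left side of (2) is therefore a positive multiple of $\zeta$, and the claim gives $\zeta\le0$. Thus $(p_n,x_n,y_n)$ is a quasi-equilibrium, and the live prices of each bloc sum to at least $\eta_n>0$. ∎

### A.4 Proof of Theorem 1

Take the quasi-equilibrium of Lemma 3 and cancel its resale cycles. By Lemma 2, arbitrage is optimal, all endowed agents have positive wealth, and all agents with positive wealth are rational.

Let $i$ have zero wealth, so that she is unendowed. Consider a market $(j,k)$ with $j\simeq i$ and $k\in L_i$.

- If it is dead, its price is $W$.
- If it is a lot, it is backed by (B), so its price is positive.
- Otherwise $j$ is a broker. By (C), an endowed agent touching her cluster wants $k$, so the price is positive by Lemma 2.

Agent $i$ can thus afford nothing she cares about, and every affordable plan is optimal for her.

Everyone spends all her wealth, so (2) gives $p\cdot z=0$. Since $z\le0$, unsold goods remain only in markets of price zero. Let each seller consume her own unsold goods. This costs nothing and, by monotonicity, preserves rationality. All markets now clear. ∎

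### A.5 Proof of Lemma 4

*Every fixed resale plan is feasible at small prices.* Fix a broker $i$, a neighbor $j$, and a good $k$. Set $p^j_k=0$ and all other prices to $\delta>0$. Only the purchase $y^{ij}_k$ has nonzero margin for $i$. By (F), closedness, and downward closure, $\mathcal Y_i(p)$ contains the whole corresponding coordinate ray.

Letting $\delta\to0$ shows that $\mathcal Y_i(0)$ contains this ray. By convexity, $\mathcal Y_i(0)$ is the whole orthant. Given a plan $y^i$, apply lower hemicontinuity at $p=0$ to the plan $y^i+\mathbf 1$. For all small $p$, some feasible plan dominates $y^i$, so $y^i$ is feasible.

*Prices.* Let $(p,x)$ be an equilibrium of the reach economy. Put $q^j=p^j$ for non-brokers. For a broker $j$, put
$$q^j_k=\min\{p^s_k:s\text{ touches the cluster of }j\}.$$
At $q$, no broker has a positive margin. Each agent's lowest price for each good in $G$ equals her lowest price in the reach economy.

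Lots keep their prices. Indeed, a lot of a broker $j$ is bought by an agent who touches her cluster. That buyer reaches everyone touching the cluster and buys at her lowest price, so $p^j_k=q^j_k$.

*Trades.* Keep each purchase $x^{is}_k$ with $i\simeq s$. For any other positive purchase, $i$ and $s$ touch a common cluster. Since $i$ buys at her lowest price, the price of $k$ throughout that cluster is $p^s_k$. Route the purchase along a path through the cluster, at zero margin.

All markets clear, and every agent has the same wealth, bundle, and opportunities as before. For small $\lambda>0$, the resale plans are feasible at prices $\lambda q$. They are optimal because they have zero profit and no margin is positive. Scaling prices does not affect individual rationality.

Finally, the level of $q$ is positive whenever some lot has a positive price, as it does in all our applications. In the remaining case every lot is free, so all wealth is zero and every agent is content with her bundle of free goods. The construction still gives an equilibrium, at level zero; the assertion about positive levels is understood for equilibria with a positively priced lot. ∎

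### A.6 Proof of Lemma 5

No margin is positive, so prices are constant along flow paths. Also, an agent who reaches $s$ can buy $k$ at a price of at most $p^s_k$.

Say that $a$ *pays* $s$ if a flow path of positive price runs from a lot of $s$ to the consumer $a$. Each agent's wealth is the amount paid for her lots, and she spends all of it. Payments therefore form a circulation on the endowed agents, and each payment lies on a directed cycle of payments.

An agent $a\ne i$ pays only for goods in $K_a$, so her payments are arcs of the spending graph. If $a$ pays $s$, follow a path of payments from $s$ to $a$, stopping if it meets $i$. We obtain:

$$\text{either }i\text{ is endowed and }s\Rightarrow i,\quad\text{or}\quad a\ne i\text{ and }s\Rightarrow a.\tag{3}$$

Let $i$ reach a lot $(s,k)$ with $k\in L_i$. Its price is positive, since otherwise $i$ would demand at least $m+1$ units of $k$, and at most $m$ exist. So some agent $a$ pays for this lot. In the second case of (3), $a$ wants $k$ and backs the lot. This proves (B).

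Suppose $i$ is endowed. By properness, one of her lots has a good that she cares about or that an agent reaching her wants. That lot has a positive price, so her wealth is positive. For each $k\in L_i$, her marginal utility is infinite at zero and finite at positive quantities. She therefore consumes some of $k$. It comes from a lot $(s,k)$ that she reaches, and this lot has a positive price. So $i$ pays $s$, and (3) gives $s\Rightarrow i$. This proves (A). ∎

### A.7 Proof of Theorem 2

Assume (A) and (B). The reach economy has the same reach relation and spending graph as the original, and has no clusters. By Theorem 1 and its proof, it has an equilibrium in which every endowed agent has positive wealth. Lemma 4 now gives statements 2 and 3.

Conversely, suppose (A) or (B) fails for agent $i$. Under unlimited resale, no equilibrium has a positive margin. By Lemma 5, $\mathcal E_i$ then has no equilibrium, so statement 2 fails.

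Now give $\mathcal E_i$ credit bound resale, and consider a level $W$ with $m\ell W<b_j$ for every broker $j$. In an equilibrium, a broker facing a positive margin spends all her credit on purchases with positive margin. These purchases lie on flow paths, so they total at most $m\ell$ units, each at a live price of at most $W$. This contradicts $m\ell W<b_j$. So no margin is positive, and Lemma 5 rules out an equilibrium at this level. Statement 3 fails as well. ∎

### A.8 Proof of Theorem 3

It is NP-complete to decide, given a graph $H$ and distinct vertices $a,a',j$, whether an induced path from $a$ to $a'$ passes through $j$ ([3]; see also [12]). We may assume that $a\not\sim a'$, that $H-\{a,a'\}$ is connected, and that both $a$ and $a'$ have a neighbor in it. For this, keep only the component containing $j$ and reject trivial instances.

Make every vertex of $H-\{a,a'\}$ an unendowed broker. Add an agent $o$ adjacent to $a$ and to all brokers. Add agents $d,d'$, each adjacent only to $j$. Each of the five non-brokers owns one good, named after her. Put $L_i=K_i$, where
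$$K_a=\{a',o\},\quad K_{a'}=K_o=\{a\},\quad K_d=\{d'\},\quad K_{d'}=\{d\},$$
and each broker wants only $o$. Conditions (A) and (B) hold. In any equilibrium, rationality and (F) make all live prices positive, so agents consume only goods they want.

*Suppose an induced path $Q$ through $j$ exists.* Use unit endowments and linear utilities with coefficients in $\{0,1\}$. Give credit 6 to the brokers on $Q$ other than $j$. Give all other brokers credit $\delta<1/(10m^2)$. Assume there is an equilibrium at level 1.

As in §A.7, brokers with credit 6 face no positive margin, since only five units of goods exist. Agents $d$ and $d'$ must exchange their entire endowments through $j$. If her markup is $\rho$, their budgets give $p^d_d=\rho p^{d'}_{d'}$ and $p^{d'}_{d'}=\rho p^d_d$. Hence $\rho=1$, and both prices are at most $\delta$.

No broker on $Q$ has a positive margin, so every consumer can buy the goods she wants at no more than their owners' prices. All flow paths therefore have constant price. So no broker earns a profit, and none faces a positive margin.

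As $Q$ is induced, every flow path from $a$ to $a'$ meets a broker with credit $\delta$. Agent $a'$ spends all her wealth along these paths, so $p^{a'}_{a'}\le m\delta$. Brokers have no wealth, so agent $a$ consumes all of the goods $o$ and $a'$. It follows that $p^o_o\le p^{a'}_{a'}$ and $p^a_a\le2m\delta$.

Each broker's prices are at most the owners' prices. There are at most $5m$ live markets, so the level is at most $10m^2\delta<1$, a contradiction.

*Suppose no such path exists.* Fix any economy with the pattern and any $W>0$. Price the goods $d,d'$ so that their two lots have equal value, use the same prices at all brokers, and let $d,d'$ exchange their endowments through $j$. Scale these prices so that the trade fits within $b_j$ and their contribution $w$ to the level is less than $W$.

Temporarily delete $d,d'$ and their goods, and give $j$ unlimited resale. The remaining economy satisfies (A)–(C), so Theorem 1 gives an equilibrium at level $W-w$. Cancel its resale cycles.

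Suppose a buyer on a flow path is adjacent to a seller earlier than her supplier. She buys at her lowest available price, and prices are nondecreasing along the path. So the brokers between them have zero margin on this trade. Since they trade only at their best ratio, they have zero profit, and bypassing them preserves the equilibrium.

After all such shortcuts, every flow path is either a direct purchase or an induced path between $a$ and $a'$. Thus $j$ resells nothing, and she faces no positive margin.

Restore her credit line and the trade between $d$ and $d'$, giving the new dead markets price $W$. The restored goods create no positive margins. The result is an equilibrium at level $W$. ∎

## Appendix B. Proofs from §5

### B.1 Proof of Theorem 4

We use the following result of [11], which builds on [9]. Consider a linear exchange market with $n$ traders, each owning one distinct good. Draw an arc from each trader to the owner of each good she wants. If every trader lies on a directed cycle, possibly a loop, then an equilibrium with positive prices can be computed in strongly polynomial time $O(n^{10}\log^2n)$.

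Work in the reach economy. If nobody who reaches a lot wants its good, price it at zero and let its owner consume it. Since $L_i=K_i$, condition (B) shows that all remaining lots are backed. By (A), each endowed agent lies on a spending cycle, so she retains a lot.

Treat the remaining lots as distinct goods. Create one trader per lot, with her owner's utility for the lots that the owner reaches and zero utility for the others. Each lot is backed, so each trader lies on a cycle. Apply the result above with $n\le m\ell$, and merge the traders belonging to each owner.

Give every market without a lot the largest computed price. By (A), no endowed agent gains from these markets. Unendowed agents face positive prices for every good they want. We thus have an equilibrium of the reach economy.

The construction in §A.5 needs only minima and paths in clusters. Finally, scale prices so that every outlay is within its credit line. ∎

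### B.2 Proof of Theorem 5

A *threshold game* is a directed graph. A *$\kappa$-solution* assigns a value $\xi_v\in[0,1]$ to each vertex so that, with $\sigma_v=\sum_{u\to v}\xi_u$,
$$\sigma_v>\tfrac12+\kappa\implies\xi_v\le\kappa,\qquad\sigma_v<\tfrac12-\kappa\implies\xi_v\ge1-\kappa.$$
Finding one is PPAD-hard for every $\kappa<1/6$, even when all in-degrees and out-degrees are at most two [7]. Take $\kappa=1/10$. We may assume that all out-degrees are positive, by repeatedly deleting sinks and assigning their values afterward.

**Construction.** Replace each vertex of out-degree $d$ by a directed path of three *stages*, with parameters
$$(\gamma,\theta)=(1,1),\quad(1,\tfrac13),\quad(\tfrac1{200},d).$$
Incoming arcs enter the first stage, and outgoing arcs leave the third. Let $n$ be the number of stages, and let $d_v$ be the out-degree of stage $v$.

Put $R=\lceil\epsilon^{-2}\rceil$, and let $N$ be a constant multiple of $n$ chosen below. There is a seller $s_v$ and a collector $t_v$ for each stage $v$. For each arc $(v,w)$ there is a broker $r_{vw}$ with credit $\gamma_v/d_v$. All wanted goods have utility coefficient 1.

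| Agent | Endowment | Wants | Neighbors |
|---|---|---|---|
| hub $g$ | $N$ of good 2 | 2 | $c$, all sellers, all extras |
| hub $c$ | $N$ of good 2 | 1, 2 | $g$, $h$ |
| hub $h$ | $N$ of good 1 | 1, 2 | $c$, all collectors, all brokers |
| seller $s_v$ | $\gamma_v+\theta_v$ of good 1 | 2 | $g$, $t_v$, all $r_{vw}$ |
| collector $t_v$ | $\epsilon$ of good 2 | 1 | $h$, $s_v$, all $r_{uv}$ |
| broker $r_{vw}$ | none | 2 | $h$, $s_v$, $t_w$ |
| each of $Rn$ extras | $1/R$ of good 2 | 2 | $g$ |

The spending graph contains $g\leftrightarrow c\leftrightarrow h$, the paths $h\to s_v\to g$, the arcs $h\leftrightarrow t_v$, and arcs in both directions between $g$ and each extra. It is strongly connected, and everyone reaches each good she wants. Each cluster is a single broker $r_{vw}$, whose neighbor $t_w$ owns good 2 and whose neighbor $h$ wants it. So (A)–(C) hold.

Prescribe the level $W=Rn$. Dividing prices and credit lines by $W$ gives the equivalent instance at level 1. Theorem 1 supplies an exact equilibrium, and its prices are positive by Lemma 2.

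Fix any $\epsilon$-equilibrium. Let $\omega_v$ be the wealth of $t_v$, and let $\pi_{vw}$ be the profit of $r_{vw}$. All implied constants below are absolute, and $\epsilon$ is sufficiently small.

**Lemma 6.** *For every stage $w$ and every arc $(v,w)$,*
$$\omega_w=\sum_{v\to w}\pi_{vw}+O(\epsilon),\qquad\pi_{vw}=\frac{f_{\gamma_v,\theta_v}(\omega_v)}{d_v}+O(\epsilon).$$

*Proof.* Let $\lambda$ be the largest price of a hub's lot.

*Step 1: upper bounds on prices.* Every non-broker can buy a wanted good from a hub, so she never pays more than $\lambda$ per unit. Nobody pays more than $p^h_1$ to consume good 1.

A broker's wealth is her outlay times $\rho-1$, where $\rho$ is her markup. Definition 3 forces wealth to be nonnegative, so she trades only if $\rho\ge1$. She never consumes from her own market: if $\rho>1$ her supplier is cheaper, and if $\rho=1$ she has no wealth.

No two brokers are adjacent, so part of any good she resells goes to a non-broker. Her buying and selling prices for that good are thus at most $\lambda$. The only possible purchases at prices above $\lambda$ are those of brokers consuming from collectors.

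Every lot is partly sold. Hence the lots of sellers and extras have price at most $\lambda$, and
$$\omega_w\le\max\Big\{\epsilon\lambda,\ (1+\epsilon)\sum_{v\to w}\pi_{vw}\Big\}.\tag{4}$$
A broker cannot profit from buying good 1 from $h$, and her other neighbors hold only $O(1)$ units. Thus $\pi_{vw}=O(\lambda)$. By (4), $\omega_w=O(\lambda)$, and the collectors' prices are $O(\lambda/\epsilon)$.

If $\rho>1+\epsilon$, the broker's outlay is bounded below by an absolute constant, so $\rho-1=O(\lambda)$. Therefore, if $\lambda\le1$, every live price is $O(1/\epsilon)$. Apart from the extras, there are $O(n)$ live markets. The level requirement then gives
$$\frac{Rn}{1+\epsilon}\le Rn\lambda+O(n/\epsilon).$$
In all cases, $\lambda\ge1-O(\epsilon)\ge\frac12$.

*Step 2: the hubs fix the reference price.* By Step 1, the total wealth of the non-hubs plus the total resale outlay is at most $C_0n\lambda$. Here $C_0$ is an absolute constant independent of $N$. Set $N=2C_0n$.

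Let $T$ be the set of hubs whose lots have price $\lambda$, and suppose $|T|\le2$. Some hub in $T$ has a cheaper neighboring hub, so she buys from no lot of $T$. Neither does any hub outside $T$, since her own lot is cheaper. Spending on the lots of $T$ is thus at most $(|T|-\frac12)\lambda N$. This is less than $|T|\lambda N/(1+\epsilon)$, which violates clearing. So all three hub lots have price $\lambda$.

Suppose a collector's lot, an extra's lot, or a broker's market has price below $\lambda$. Then $h$ or $g$ spends at least $\lambda N/(1+\epsilon)$ in non-hub markets. Their total supply is worth at most $\lambda N/2$, a contradiction. So all these prices are at least $\lambda$. In particular, the extras' lots have price exactly $\lambda$, and the level requirement gives $\lambda=1+O(\epsilon)$.

*Step 3: collectors.* By Steps 1 and 2, a broker $r_{vw}$ with positive profit resells only good 1, bought from $s_v$ and sold at price $\lambda$. She spends her profit, up to a factor $1+\epsilon$, on the lot of $t_w$. Thus $\omega_w\ge\sum_v\pi_{vw}/(1+\epsilon)$. Together with (4), this proves the first equation.

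*Step 4: sellers.* Fix a stage $v$ and drop its subscript from $\gamma,\theta,\omega,d$. Write the price of the lot of $s_v$ as $q\lambda$, where $0<q\le1$. Only $t_v$ and the brokers $r_{vw}$ buy from this lot.

Suppose $q<1/(1+\epsilon)$. Each of these brokers has markup above $1+\epsilon$, so she spends her credit on the lot, up to a factor $1+\epsilon$. The collector likewise spends her wealth there, because her other sources cost at least $\lambda$. Clearing gives
$$q(\gamma+\theta)=(\gamma+\omega)(1+O(\epsilon)).$$
Hence
$$\pi_{vw}=\frac\gamma d\Big(\frac1q-1\Big)(1+O(\epsilon))=\frac{\gamma(\theta-\omega)}{d(\gamma+\omega)}+O(\epsilon).$$
Profit is nonnegative, so the last fraction may be replaced by its positive part.

Suppose instead that $q\ge1/(1+\epsilon)$. Then $\pi_{vw}=O(\epsilon)$. Clearing gives $\omega+(1+\epsilon)\gamma\ge q\lambda(\gamma+\theta)/(1+\epsilon)$, so $\omega\ge\theta-O(\epsilon)$. Thus $f_{\gamma,\theta}(\omega)=O(\epsilon)$ as well. ∎

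**Decoding.** For a game vertex $v$ of out-degree $d$, let $\omega$ be the collector's wealth at its third stage, and put
$$\xi_v=\tfrac1d f_{1/200,\,d}(\omega)\in[0,1].$$
The stage functions are Lipschitz with absolute constants. Lemma 6 therefore gives $\xi_v=\Phi(\sigma_v)+O(\epsilon)$, where
$$\Phi=\tfrac1d\,f_{1/200,\,d}\circ f_{1,1/3}\circ f_{1,1}.$$

If $\sigma_v\le\frac12$, the first stage outputs at least $\frac13$ and the second outputs zero, so $\Phi(\sigma_v)=1$.

If $\sigma_v\ge\frac35$, the first stage outputs at most $\frac14$ and the second at least $\frac1{15}$, so $\Phi(\sigma_v)\le\frac{15}{200}<\frac1{10}$.

For a sufficiently small constant $\epsilon$, the vector $\xi$ is thus a $\frac1{10}$-solution. The construction has polynomial size. The decoding needs the prices at level $W$ only to constant accuracy, so irrational equilibria cause no difficulty. ∎
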